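\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prep}{Prep}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\osc}{osc}
\newcommand{\an}{\mathrm{an}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
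\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\oA}{\overline A}
\newcommand{\oB}{\overline B}
\newcommand{\oH}{\overline H}
\newcommand{\oK}{\overline K}
\newcommand{\oL}{\overline L}
\newcommand{\oM}{\overline M}
\newcommand{\oT}{\overline T}

\begin{document}

\title{Rigidity of preperiodic points without a polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two int-amplified endomorphisms of a projective variety over any field have the same preperiodic points as soon as they share a Zariski dense set of them. In characteristic zero it suffices that one be int-amplified and the other amplified. This removes the polarization from the rigidity theorem of Yuan-Zhang and Carney.
\end{abstract}

\maketitle

\section{Introduction}

Canonical heights turn questions about preperiodic points into questions about metrized line bundles. Let $f$ be a surjective endomorphism of a projective variety $X$ over an algebraically closed field $\K$, and let $\Prep(f)\subset X(\K)$ be the set of points with finite forward orbit. Suppose $f$ is \emph{polarized}, so that $f^*L\cong qL$ with $L$ ample and $q>1$. Then $\Prep(f)$ is the zero set of the height attached to a nef adelic line bundle. Combining this with their arithmetic Hodge Index Theorem, Yuan-Zhang~\cite{YZ1,YZ2} showed in characteristic zero that two polarized endomorphisms sharing a Zariski dense set of preperiodic points share all of them. The case of $\P^1$ is due to Baker-DeMarco~\cite{BD}, and Carney~\cite{C1,C2} extended the theorem to every field.

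Much less than a polarization is needed for $\Prep(f)$ to be dense. One calls $f$ \emph{amplified}~\cite{KR} if $f^*L-L$ is ample for some line bundle $L$, and \emph{int-amplified}~\cite{Me} if $L$ can also be taken ample. Polarized maps are int-amplified, as are products of polarized maps of unequal degrees and multiplication maps on compactified semiabelian varieties. Amplified maps include the positive entropy automorphisms of abelian surfaces. Fakhruddin~\cite[Theorem 5.1]{Fa} proved that the periodic points of an amplified map are Zariski dense. We prove the following.

\begin{introtheorem}\label{A}
Let $X$ be a projective variety over an algebraically closed field $\K$ of any characteristic. Let $f$ be an int-amplified endomorphism and $g$ an amplified endomorphism of $X$. These conditions are equivalent:
\begin{enumerate}
\item $g(\Prep(f))\subset\Prep(f)$.
\item $\Prep(f)\subset\Prep(g)$.
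\item $\Prep(f)\cap\Prep(g)$ is Zariski dense in $X$.
\end{enumerate}
Suppose moreover that $g$ is int-amplified, or that $\operatorname{char}\K$ does not divide $\deg f$ (as in characteristic zero). Then they are also equivalent to
\begin{enumerate}
\item[(4)] $\Prep(f)=\Prep(g)$.
\end{enumerate}
\end{introtheorem}

For $f$ and $g$ polarized this is the main theorem of~\cite{C2}. The method also gives a statement in which no positivity is asked of $g$.

\begin{introtheorem}\label{B}
Let $f$ be an int-amplified endomorphism and $g$ any surjective endomorphism of $X$. Suppose $g$ maps a Zariski dense subset of $\Prep(f)$ into $\Prep(f)$. Then every point of $\Prep(f)$ has finite orbit under the semigroup generated by $f$ and $g$.
\end{introtheorem}

Recent work has strengthened the rigidity theorem on $\P^1$ by bounding the number of common preperiodic points uniformly; see Gong-Yap~\cite{GY}, Ji-Yap~\cite{JY} and DeMarco-Mavraki~\cite{DM}. Those results concern polarized maps. Beyond the polarized case, Ballaÿ-Sombra~\cite{BS} prove equidistribution over number fields for certain sums of canonical heights, generalizing Kühne's theorem for semiabelian varieties~\cite{Ku}. Equidistribution gives an equality of measures, and the main task here is to pass from that to an equality of sets.

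\subsection{Canonical heights which are not nef}
The argument of~\cite{YZ1,C2} requires every ample class to have a nef $f$-equivariant lift. This fails for int-amplified maps. For multiplication by $2$ on a compactified semiabelian variety, the canonical height of an ample class can take negative values~\cite{CL1}. So neither Yuan's equidistribution theorem nor the equality case of the Hodge Index Theorem applies directly.

We keep the equivariant lift $\sigma$, but ask no positivity of it. At each place we maximize the Monge-Ampère energy relative to the equilibrium measure $\mu$ of $f$. Averaging over the fibers of an endomorphism which balances $\mu$ increases this functional. Averaging over the fibers of $f^n$ drives a maximizing sequence to $\sigma$ on the support of $\mu$. It follows that $\sigma$ is $g$-equivariant on that support. An envelope argument then gives a one-sided estimate on all of $X$, which is enough for Northcott's theorem. The variational technique comes from Berman-Boucksom-Guedj-Zeriahi~\cite{BBGZ} and Boucksom-Jonsson~\cite{BJ}, and Lemma~\ref{unique} uses B\l ocki's integration by parts~\cite{Bl}. We construct $\mu$ by pushing forward psh functions, as Dinh-Sibony do in~\cite{DS}.

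\subsection{The hypotheses}
Some assumption on $g$ is needed in Theorem~\ref{A}. For $f(z)=z^2$ and $g(z)=1-z$, condition (3) holds while (1) and (4) fail.

The natural general statement is that (3) implies (4) whenever $f$ and $g$ are both amplified. We do not prove this. We also leave (4) open when $\operatorname{char}\K$ divides $\deg f$ and $g$ is not int-amplified. In that general statement, ampleness of $f^*L-L$ and $g^*L'-L'$ could not be weakened to bigness. To see this, let $E$ be a complex elliptic curve and blow up $E\times E$ at the origin. The automorphisms induced by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$ have the same periodic points off the exceptional curve, but different ones on it.

\subsection{Outline of paper}
Section~\ref{prelim} sets up heights over finitely generated fields and the local potential theory. Section~\ref{admissible} constructs $\sigma$ and $\mu$, and Section~\ref{local} proves the local rigidity theorem. Section~\ref{heights} bounds the heights of preperiodic points of an amplified map; it is not needed when $g$ is int-amplified. Section~\ref{equi} treats equidistribution, and Section~\ref{dynamics} proves Theorems~\ref{A} and~\ref{B}.

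\section{Adelic line bundles}\label{prelim}

In Sections~\ref{prelim}--\ref{equi}, $K$ is an infinite finitely generated field. We let $X$ be a geometrically integral, geometrically normal projective $K$-variety of dimension $d\ge1$ with a $K$-point. Endomorphisms are surjective, hence finite. They are defined over $K$, as are the line bundles which amplify them.

\subsection{Line bundles}
The space $V:=\Pic(X)_\Q$ is finite dimensional, by the theorems of Néron-Severi and Lang-Néron. Fix a basis $L_1,\dots,L_\rho$ of very ample classes, let $|\cdot|$ be the associated maximum norm, and put $H:=\sum L_i$. Write $A\le B$ if $B-A$ is nef.

For an endomorphism $\gamma$, the norm map shows that $\gamma^*$ is invertible on $V$. Both $\gamma^*$ and its inverse preserve the ample cone. We abbreviate $(\gamma^*)^n$ to $\gamma^{n*}$ for all $n\in\Z$.

\begin{lemma}\label{linear}
\begin{enumerate}
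\item If $f$ is int-amplified, all eigenvalues of $f^*$ on $V$ have modulus greater than $1$.
\item If $g$ is amplified, there are $c>0$ and $q>1$ such that $g^{m*}H+g^{-m*}H\ge cq^mH$ for all $m\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Some ample $L$ satisfies $f^*L\ge(1+\epsilon)L$. Then $0\le f^{-n*}L\le(1+\epsilon)^{-n}L$, so $f^{-n*}\to0$ on numerical classes.

It remains to treat $\Pic^0$. Let $a:X\to\Alb_X$ be the Albanese map and $\phi$ the isogeny induced by $f$. For $\Theta$ ample on $\Alb_X$, put $\Theta_n=\phi^{-n*}\Theta$. We have just seen that $a^*\Theta_n\to0$ numerically. The sum map $s:X^r\to\Alb_X$ is surjective for large $r$. The degree of the nef class $s^*\Theta_n$ with respect to $H^{\boxtimes r}$ is a fixed multiple of $a^*\Theta_n\cdot H^{d-1}$, so $\Theta_n\to0$ numerically. By positivity of the Rosati form, $\phi^{-n}\to0$ in $\End(\Alb_X)_\R$. Dually, $f^{-n*}\to0$ on $\Pic^0(X)_\R$.

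(2) Choose $L$ and $C$ with $g^*L-L\ge H$ and $-CH\le L\le CH$. Put $M_m=g^{m*}H+g^{-m*}H$ and $S_m=\sum_{|k|\le m}g^{k*}H$. Telescoping gives $S_{m-1}\le g^{m*}L-g^{-m*}L\le CM_m$. Hence $S_m=S_{m-1}+M_m\ge(1+1/C)S_{m-1}$, and the claim follows.
\end{proof}

\subsection{Heights}\label{heightstructures}
Let $t_1,\dots,t_e$ be a transcendence basis of $K$ over the prime field $k_0$. We use the following finite list of \emph{height structures}.
\begin{itemize}
\item \textbf{Geometric.} For each $i$, let $\cB$ be the normal projective curve over $k_0(t_j:j\ne i)$ with function field $K$. Let $(\Omega,\nu)$ be its set of places, weighted by degree.
\item \textbf{Arithmetic.} If $k_0=\Q$, let $\cB$ be the normalization of $\P^e_\Z$ in $K$. Let $\oT$ be the pullback of $\cO(1)$ with the maximum norm at infinity. Then $\oT$ is nef and $\oT^{e+1}=0$. The space $(\Omega,\nu)$ has an atom for each prime divisor $\Gamma\subset\cB$ of positive weight $\oT^e\cdot\Gamma$. It also contains the embeddings $K\to\C$ with all $|t_i|=1$, carrying the measure $c_1(\oT)^e$.
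\end{itemize}
Each satisfies the product formula. Unless we say otherwise, we work with one fixed structure, and our results hold for each.

Let $Y$ be an integral projective $K$-scheme of dimension $s$. A \emph{nef model bundle} on $Y$ is a nef $\Q$-line bundle on a projective model of $Y$ over $\cB$, taken up to pullback to higher models. In the arithmetic case it is Hermitian, with continuous semipositive metric. A \emph{model bundle} is a difference of two such. We write $\oL_0\cdots\oL_s$ for the intersection number on a model, including the extra factor $\oT^e$ in the arithmetic case. The case $s=0$, divided by the degree, defines the height $h_{\oL}$ on $X(\oK)$; see Moriwaki~\cite{Mo}. A rational number $c\ge0$ also denotes a nef model bundle of constant height $c$ pulled back from $\cB$. In the arithmetic case we take it to be a constant archimedean function.

For $v\in\Omega$, let $X_v^\an$ be the analytic space of $X$ over $K_v$, where $K_v=\C$ if $v$ is archimedean. A trivialized model bundle gives a \emph{model function} $\varphi=(\varphi_v)$, with $\varphi_v=-\log\|1\|_v$. The function $v\mapsto\sup|\varphi_v|$ has an integrable majorant, and by~\cite{BPS}
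\begin{equation}\label{localglobal}
\begin{gathered}
h_\varphi(x)=\int_\Omega\varphi_v(x)\,d\nu,\\
\varphi\cdot\oL_1\cdots\oL_d=\int_\Omega\int_{X_v^\an}\varphi_v\,c_1(\oL_1)\cdots c_1(\oL_d)\,d\nu .
\end{gathered}
\end{equation}
Here $\varphi_v(x)$ is the mean over the conjugates of $x$.

An \emph{adelic function} is a family of continuous functions which is a limit of model functions for the seminorm $\int\sup|\varphi_v|\,d\nu$. An \emph{adelic line bundle} is the sum of a model bundle and an adelic function. Heights extend to these by continuity.

Give each $L_i$ the structure $\oL_i$ pulled back from the standard $\cO(1)$ under an embedding, and put $\oH=\sum\oL_i$.

\begin{lemma}[Northcott]\label{northcott}
Let $K'/K$ be finite. A subset of $X(K')$ on which $h_{\oH}$ is bounded for every height structure is finite.
\end{lemma}

\begin{proof}
Take an affine coordinate $\alpha\in K'$ of a point. Scale its characteristic polynomial over $k_0(t_1,\dots,t_e)$ to a primitive polynomial $\Phi$ over $\Z[t_1,\dots,t_e]$ or $\F_p[t_1,\dots,t_e]$. By Gauss's lemma and Jensen's formula, the geometric heights bound the degrees $\deg_{t_i}\Phi$, and the arithmetic height bounds the Mahler measure of $\Phi$. Only finitely many $\Phi$ occur.
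\end{proof}

\begin{lemma}\label{siu}
Let $\oL,\oM$ be nef model bundles on $Y$ with $\oL^{s+1}>(s+1)\oL^s\cdot\oM$. Then $h_{\oL}\ge h_{\oM}$ on a nonempty Zariski open subset of $Y$.
\end{lemma}

\begin{proof}
We use the theorems of Siu~\cite[Theorem 2.2.15]{La} and Yuan~\cite{Yu}, in the form of~\cite[\S5.2]{YZ3}. If $\oA,\oB$ are nef on a projective or arithmetic variety of dimension $N$, and $\oA^N>N\oA^{N-1}\cdot\oB$, then a multiple of $\oA-\oB$ has a nonzero section. In the arithmetic case the section has norm at most $1$. This settles the geometric case.

In the arithmetic case take $N=s+e+1$, $\oA=\oL+j\oT$ and $\oB=\oM$. Since $\oT^{e+1}=0$, we have
\[
\oA^N-N\oA^{N-1}\cdot\oB=\binom Ne j^e\left(\oL^{s+1}-(s+1)\oL^s\cdot\oM\right)+O(j^{e-1}),
\]
where the products on the right include $\oT^e$ by our convention. This is positive for large $j$, and $h_{\oT}=0$.
\end{proof}

\subsection{Metrized line bundles at one place}
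Fix $v$ and write $X^\an=X_v^\an$. All metrics are continuous. \emph{Semipositive} means psh over $\C$, and a uniform limit of nef model metrics otherwise. We use these standard facts about metrics on ample $\Q$-line bundles; see~\cite{De,CL2,BE} and~\cite[\S2]{YZ1}.
\begin{enumerate}
\item[(M1)] Semipositive metrics are stable under sums, maxima and pullback by finite maps. Differences of two semipositive metrics on the same bundle are dense in $C(X^\an)$.
\item[(M2)] A product of $d$ semipositive forms $c_1(\oL)$ is a positive measure, whose mass is the intersection number. If $S$ is a product of $d-1$ such forms, then $\langle\varphi,\psi\rangle_S:=-\int\varphi\,dd^c\psi\wedge S$ is symmetric and positive semidefinite on the differences in (M1). We put $\|\varphi\|_S^2=\langle\varphi,\varphi\rangle_S$.
\item[(M3)] For a finite surjection $\gamma$ of normal varieties, let $\Lambda_\gamma\varphi(y)$ be the mean of $\varphi$ over $\gamma^{-1}(y)$, counted with multiplicity. Every point of the fiber has weight at least $1/\deg\gamma$, and $\Lambda_\gamma$ preserves continuity. If $\gamma^*\oL+\varphi$ is semipositive, so is its normalized norm $\oL+\Lambda_\gamma\varphi$. Moreover $\int\varphi\,c_1(\gamma^*\oL)^d=\deg\gamma\int\Lambda_\gamma\varphi\,c_1(\oL)^d$.
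\end{enumerate}

A \emph{test measure} is $c_1(\oL)^d/L^d$, where $\oL$ is the pullback of the Fubini-Study $\cO(1)$ under a finite map to a projective space. It has smooth density over $\C$. Otherwise it is supported on finitely many divisorial points.

\begin{lemma}\label{poincare}
Let $\oA$ be a metrized ample $\Q$-line bundle, and let $P$ be the set of $u$ with $\oA+u$ semipositive.
\begin{enumerate}
\item For each test measure $\lambda$, the quantity $\sup u-\int u\,d\lambda$ is bounded on $P$.
\item Let $(\varphi_j)$ be a uniformly bounded sequence in $P-P$. Suppose $\|\varphi_j\|_{\theta^{d-1}}\to0$ for every $\theta=c_1(\oA+u)$ with $u\in P$. Then there are a subsequence and a constant $\kappa$ such that $\varphi_j\to\kappa$ in $L^1(\lambda)$ for every test measure $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\C$, (1) is the compactness of normalized quasi-psh functions on a resolution. For (2), take $\theta$ to be a Fubini-Study form. Then $d\varphi_j\to0$ in $L^2_{\mathrm{loc}}$ on the connected manifold $X_{\mathrm{reg}}$, so a subsequence tends to a constant almost everywhere.

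Now let $v$ be nonarchimedean. Choose a normal model $\cX$ with a very ample bundle $\mathcal A$ extending a multiple of $A$. We can arrange that any given finite set of divisorial points appears among the components of its special fiber. Let $\xi,\xi'$ correspond to two components.

Cut $X$ by $d-1$ generic members of $|\mathcal A|$, over the completed field generated by their coefficients with the Gauss norm. By Bertini's theorem the resulting curve is geometrically integral; let $Y$ be its normalization. Generic members meet every vertical cycle of every higher model properly. Hence $\|\varphi\|_{c_1(\mathcal A)^{d-1}}$ equals the corresponding seminorm $\|\varphi\|_Y$ on $Y$, and $Y^\an$ contains divisorial points $\zeta,\zeta'$ above $\xi,\xi'$.

A regular model of $Y$ has connected special fiber. By Zariski's lemma, $\delta_\zeta-\delta_{\zeta'}=dd^c\psi$ for a model function $\psi$. Thus
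\[
\varphi(\xi)-\varphi(\xi')=\int_{Y^\an}\psi\,dd^c\varphi .
\]
By Cauchy-Schwarz this is at most $\|\psi\|_Y\|\varphi\|_Y$ in absolute value, which proves (2).

If $\mathcal A+\varphi$ is semipositive, it is also at most $2\sup|\psi|\deg Y$ in absolute value. Such a $\varphi$ attains its maximum at a component of the special fiber of $\cX$, by the maximum modulus principle. Taking $\cX$ to carry the support of $\lambda$ proves (1).
\end{proof}

\section{Admissible metrics}\label{admissible}

From now on $f$ is int-amplified. For $A\in V$ put $A_n=f^{-n*}A$. By Lemma~\ref{linear}, $|A_n|$ decays exponentially.

\subsection{Tate's limiting argument}
Define $\sigma_0(\sum a_iL_i)=\sum a_i\oL_i$. For an endomorphism $\gamma$, put
\[
\eta_\gamma(A):=\gamma^*\sigma_0(A)-\sigma_0(\gamma^*A).
\]
After choosing trivializations on a basis, this is a model function depending linearly on $A$. The \emph{admissible lift} of $A$ is the adelic line bundle
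\[
\sigma(A):=\sigma_0(A)+w(A),\qquad w(A):=\sum_{n\ge1}\eta_f(A_n)\circ f^{n-1}.
\]
It satisfies $f^*\sigma(A)=\sigma(f^*A)$. Fix an integrable function $b$ on $\Omega$ with $\sup|w(A)_v|\le b(v)|A|$ for all $A$.

Write $\hat h_A=h_{\sigma(A)}$, so that $\hat h_A\circ f=\hat h_{f^*A}$. The operator $f^{m*}-f^{n*}$ is invertible for $m\ne n$. Therefore every $\hat h_A$ vanishes on $\Prep(f)$. In particular $h_{\oH}$ is bounded there.

\subsection{The equilibrium measure}
Fix $v$. For $A\in V$ ample, put
\[
\PSH(A):=\{u\in C(X^\an):\sigma(A)+u\text{ is semipositive}\}.
\]
This set is nonempty and convex, and it is stable under maxima and adding constants. By (M3), $\Lambda_f^n$ maps it into $\PSH(A_n)$. Let $\mu_n$ be the test measure of $f^{n*}\oH$.

\begin{lemma}\label{measure}
The $\mu_n$ converge to a probability measure $\mu=\mu_v$ with $\int\Lambda_f\varphi\,d\mu=\int\varphi\,d\mu$ for all $\varphi\in C(X^\an)$. There is a constant $C$ such that for all ample $A$ and all $u\in\PSH(A)$,
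\[
\sup u\le\int u\,d\mu+C|A|,\qquad\left|\int u\,d(\mu-\mu_n)\right|\le C\sum_{k\ge n}|A_k|.
\]
\end{lemma}

\begin{proof}
The bundle $|A|\oH-\sigma_0(A)$ is a nonnegative combination of the $\oL_i$. Hence $\oH+(u+w(A))/|A|$ is semipositive. Lemma~\ref{poincare}(1) gives $0\le\sup u-\int u\,d\mu_i\le C|A|$ for $i=0,1$. Applying this to $\Lambda_f^ku\in\PSH(A_k)$, we get
\[
\left|\int u\,d(\mu_{k+1}-\mu_k)\right|=\left|\int\Lambda_f^ku\,d(\mu_1-\mu_0)\right|\le C|A_k|.
\]
Sum over $k$, and use (M1) for the convergence of $\mu_n$. The invariance follows from $\int\Lambda_f\varphi\,d\mu_n=\int\varphi\,d\mu_{n+1}$.
\end{proof}

\section{Local rigidity}\label{local}

We keep $v$ fixed, and let $J$ be the support of $\mu$.

\begin{definition}
An endomorphism $\gamma$ is \emph{balanced} at $v$ if $\int\Lambda_\gamma\varphi\,d\mu=\int\varphi\,d\mu$ for all $\varphi\in C(X^\an)$.
\end{definition}

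Balanced maps form a semigroup containing $f$. They satisfy $\gamma_*\mu=\mu$ and $\gamma^{-1}(J)=J$. We measure the failure of $\sigma$ to be $\gamma$-equivariant by the adelic function
\[
\delta_\gamma(A):=\gamma^*\sigma(A)-\sigma(\gamma^*A),
\]
and we normalize it at $v$ by putting $c_\gamma(A):=\delta_\gamma(A)_v-\int\delta_\gamma(A)_v\,d\mu$. Note that $c_{f^n}=0$. The point of the next theorem is that its bounds do not depend on $\gamma$.

\begin{theorem}\label{localthm}
Let $\gamma$ be balanced at $v$, and put $c=c_\gamma(H)$. Then:
\begin{enumerate}
\item $c\le2b(v)$ on $X^\an$.
\item $|c(x)-c(y)|\le2b(v)$ whenever $f^n(x)=f^n(y)$ for some $n$.
\end{enumerate}
\end{theorem}

For $A$ ample, (M1) and (M3) provide two maps:
\begin{equation}\label{maps}
\begin{aligned}
\PSH(A)&\to\PSH(\gamma^*A),&u&\mapsto u\circ\gamma+c_\gamma(A),\\
\PSH(\gamma^*A)&\to\PSH(A),&u&\mapsto\Lambda_\gamma(u-c_\gamma(A)).
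\end{aligned}
\end{equation}

\subsection{Maximizing sequences}
For $u\in\PSH(A)$ write $\theta_u=c_1(\sigma(A)+u)$. The \emph{energy} is defined, up to an additive constant, by
\[
E(u)-E(u')=\frac1{(d+1)A^d}\sum_{k=0}^d\int(u-u')\,\theta_u^k\wedge\theta_{u'}^{d-k}.
\]
It is increasing and satisfies $E(u+t)=E(u)+t$ for constants $t$. Along a segment $u_t=u+t\varphi$ we have
\[
\frac{d}{dt}E(u_t)=\frac1{A^d}\int\varphi\,\theta_{u_t}^d,\qquad\frac{d^2}{dt^2}E(u_t)=-\frac d{A^d}\|\varphi\|^2_{\theta_{u_t}^{d-1}}.
\]
Thus $\cF(u):=E(u)-\int u\,d\mu$ is concave. It is bounded above by Lemma~\ref{measure}. A sequence is \emph{maximizing} if $\cF$ tends to its supremum along it.

\begin{lemma}\label{average}
Let $\gamma$ be balanced and $c=c_\gamma(A)$. For $u\in\PSH(\gamma^*A)$, the function $u'=\Lambda_\gamma(u-c)\circ\gamma+c$ satisfies $\cF(u')\ge\cF(u)$. The first map in~\eqref{maps} takes maximizing sequences to maximizing sequences.
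\end{lemma}

\begin{proof}
We have $\Lambda_\gamma(u-u')=0$, so $\int(u-u')\,d\mu=0$. The form $\theta_{u'}$ is a pullback under $\gamma$, so (M3) gives $\int(u-u')\theta_{u'}^d=0$ as well. Concavity yields $\cF(u)\le\cF(u')$.

The first map in~\eqref{maps} changes $\cF$ by a constant, by the projection formula and $\gamma_*\mu=\mu$. We have just shown that its image suffices to compute $\sup\cF$.
\end{proof}

\begin{lemma}\label{tozero}
For $A$ ample, $\PSH(A)$ contains a uniformly bounded maximizing sequence which tends to $0$ in $L^1(\mu)$.
\end{lemma}

\begin{proof}
Take a maximizing sequence $(u_j)$ with $\int u_j\,d\mu=0$. By Lemma~\ref{average}, the sequence $u_j'=(\Lambda_f^ju_j)\circ f^j$ is again maximizing, with $\int u_j'\,d\mu=0$. Lemma~\ref{measure} for the class $A_j$ gives $u_j'\le C|A_j|$.

Fix $u\le0$ in $\PSH(A)$ and put $u_j''=\max(u_j',u)$. Then
\[
u\le u_j''\le C|A_j|,\qquad0\le\int u_j''\,d\mu\le C|A_j|,\qquad E(u_j'')\ge E(u_j').
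\]
Since $|A_j|\to0$, the sequence $(u_j'')$ has the required properties.
\end{proof}

\begin{lemma}\label{unique}
Let $(u_j)$ and $(u_j')$ be uniformly bounded maximizing sequences in $\PSH(A)$. Then a subsequence of $\varphi_j=u_j-u_j'$ tends to a constant in $L^1(\mu)$.
\end{lemma}

\begin{proof}
We drop the index $j$. Let $m=(u+u')/2$ and $S=\theta_m$. Since both sequences are maximizing, $\cF(m)-\frac12(\cF(u)+\cF(u'))\to0$. On the middle half of the segment from $u$ to $u'$, the form $\theta_{u_t}-S/2$ is a nonnegative combination of $\theta_u$ and $\theta_{u'}$. The formula for the second derivative therefore gives $\|\varphi\|_{S^{d-1}}\to0$.

Fix any $\psi\in\PSH(A)$, and put $\chi=\psi-m$, which is uniformly bounded. Let $a_k=\|\varphi\|^2_{\theta_\psi^k\wedge S^{d-1-k}}$. For $k\le d-2$ and $R=\theta_\psi^k\wedge S^{d-2-k}$, we have
\[
a_{k+1}-a_k=-\int\varphi\,dd^c\varphi\wedge dd^c\chi\wedge R=\langle\varphi,\chi\rangle_{\theta_u\wedge R}-\langle\varphi,\chi\rangle_{\theta_{u'}\wedge R}.
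\]
For each of the two pairings on the right, $\|\varphi\|^2\le2a_k$ and $\|\chi\|^2\le2A^d\sup|\chi|$. So $a_{k+1}\le a_k+C\sqrt{a_k}$, and by induction $a_{d-1}\to0$.

By Lemma~\ref{poincare}(2), a subsequence satisfies $\varphi_j\to\kappa$ in $L^1(\mu_n)$ for every $n$. Finally,
\[
|\varphi_j-\kappa|=2\max(u_j-\kappa,u_j')-(u_j-\kappa)-u_j'
\]
is a combination of three elements of $\PSH(A)$. By Lemma~\ref{measure}, its integral against $\mu-\mu_n$ tends to $0$ with $n$, uniformly in $j$.
\end{proof}

\begin{proposition}\label{onJ}
If $\gamma$ is balanced and $A$ is ample, then $c_\gamma(A)=0$ on $J$.
\end{proposition}

\begin{proof}
Choose $u_j\in\PSH(A)$ and $u_j'\in\PSH(\gamma^*A)$ as in Lemma~\ref{tozero}. By Lemma~\ref{average}, $u_j\circ\gamma+c_\gamma(A)$ is a second uniformly bounded maximizing sequence in $\PSH(\gamma^*A)$. Its difference with $u_j'$ tends to $c_\gamma(A)$ in $L^1(\mu)$. By Lemma~\ref{unique}, $c_\gamma(A)$ is constant almost everywhere. It is continuous and has mean zero.
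\end{proof}

\subsection{Envelopes}
We now prove Theorem~\ref{localthm}.

\begin{proof}
For $A$ ample, define pointwise
\[
Q_A:=\sup\{u\in\PSH(A):u\le0\text{ on }J\}.
\]
By Lemma~\ref{measure}, $Q_A\le C|A|$. By Proposition~\ref{onJ} and $\gamma^{-1}(J)=J$, both maps in~\eqref{maps} preserve the condition $u\le0$ on $J$. The first gives
\[
Q_{\gamma^*A}-c_\gamma(A)\ge Q_A\circ\gamma.
\]
The competitors are stable under maxima and the fibers of $\gamma$ are finite, so the second gives $\Lambda_\gamma(Q_{\gamma^*A}-c_\gamma(A))\le Q_A$. Every point of a fiber has positive weight. Hence
\begin{equation}\label{Q}
Q_{\gamma^*A}=Q_A\circ\gamma+c_\gamma(A).
\end{equation}

Taking $\gamma=f^n$ shows that $Q_A=Q_{A_n}\circ f^n\le C|A_n|$ for all $n$. So $Q_A\le0$, and $Q_A$ is constant on the fibers of every $f^n$. The function $-w(H)_v-b(v)$ is a competitor for $H$, so $-2b(v)\le Q_H\le0$. Both assertions now follow from $c_\gamma(H)=Q_{\gamma^*H}-Q_H\circ\gamma$.
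\end{proof}

\section{Heights of preperiodic points}\label{heights}

\begin{proposition}\label{bounded}
If $g$ is amplified, then $h_{\oH}$ is bounded on $\Prep(g)$.
\end{proposition}

For eigenvalues of $g^*$ outside the unit circle we use the usual canonical heights, as in Kawaguchi-Silverman~\cite{KS}. The eigenvalues inside the circle need a separate argument, since $g$ need not be invertible. For related results and counterexamples for rational maps, see Matsuzawa-Sano~\cite{MS}.

Fix $v$ and a metrized ample $\Q$-line bundle $\oA$. Let $\C_v$ be the completed algebraic closure of $K_v$. Give $X(\C_v)$ the chordal distance for an embedding by a multiple of $A$.

\begin{lemma}\label{ball}
There is a constant $C$ with the following property. Suppose $\oA+\psi$ and $\oA+\psi'$ are semipositive. Then every ball of radius $r\le1/2$ contains a point at which both $\psi-\sup\psi$ and $\psi'-\sup\psi'$ are at least $-C\log(1/r)$.
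\end{lemma}

\begin{proof}
We may assume $\oA=\pi^*\cO(1)$, where $\pi:X\to\P^d$ is a finite linear projection and $\cO(1)$ has the Fubini-Study metric. Normalize both suprema to be $0$ and put $u=(\psi+\psi')/2$. Let $y$ be the center of the ball.

By Lemma~\ref{poincare}(1) and (M3), $\cO(1)+\Lambda_\pi u$ is semipositive and $\sup\Lambda_\pi u\ge-C$. Let $r'\le1/2$. By the Bernstein-Walsh inequality on $\P^d$, there is a point $z$ within distance $r'$ of $\pi(y)$ with $\Lambda_\pi u(z)\ge-C\log(1/r')$. In the nonarchimedean case this is the fact that a form of degree $k$ attains $(r')^k$ times its Gauss norm on each such ball. As $\psi,\psi'\le0$, both are at least $-C\log(1/r')$ on all of $\pi^{-1}(z)$, after enlarging $C$.

It remains to find a point of $\pi^{-1}(z)$ near $y$. Pass to affine cones, with $y$ of norm $1$ and $|z-\pi(y)|\le Cr'$. For a linear form $l$, the product $\prod_{\pi(y')=z}(T-l(y'))$ is a polynomial in $T$, $z$ and $l$. It vanishes at $(T,z)=(l(y),\pi(y))$. Thus $\prod|l(y-y')|\le Cr'$ for all $|l|\le1$, and some $y'$ is within $(Cr')^{1/\deg\pi}$ of $y$. Take $r'$ to be a small multiple of $r^{\deg\pi}$.
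\end{proof}

We now prove Proposition~\ref{bounded}.

\begin{proof}
Decompose $V_\R=V^+\oplus V^0\oplus V^-$ according as the eigenvalues of $g^*$ have modulus $>1$, $=1$ or $<1$. Write $\eta=\eta_g$ and $\Lambda=\Lambda_g$. Define a linear family of functions $z(D)$ by $z=0$ on $V^0$ and
\[
z(D)=\sum_{n\ge1}\eta(g^{-n*}D)\circ g^{n-1}\ \text{ on }V^+,\qquad z(D)=-\sum_{n\ge0}\Lambda^{n+1}\eta(g^{n*}D)\ \text{ on }V^-.
\]
The suprema of these functions have integrable majorants. So $\tau(D):=\sigma_0(D)+z(D)$ has a height function, which differs from $h_{\sigma_0(D)}$ by a bounded amount. Put
\[
\varepsilon(D):=g^*\tau(D)-\tau(g^*D)=\eta(D)+z(D)\circ g-z(g^*D).
\]
Then $\varepsilon=0$ on $V^+$ and $\Lambda\varepsilon=0$ on $V^-$. We claim that $\varepsilon=0$ on $V^-$.

Fix $v$ and an ample $A\in V$, and write $A^{(n)}=g^{-n*}A$. Choose $u_0$ with $\tau(A)+u_0$ semipositive, and put
\[
u_{n+1}=\Lambda\big(u_n-\varepsilon(A^{(n+1)})\big),\qquad u_n'=u_{n+1}\circ g+\varepsilon(A^{(n+1)}).
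\]
By (M3), both $\tau(A^{(n)})+u_n$ and $\tau(A^{(n)})+u_n'$ are semipositive. Only the $V^0$-component of $A^{(n+1)}$ contributes to $\Lambda\varepsilon(A^{(n+1)})$, so $\sup|u_n|=O(n^\rho)$. Pulling back by $g^n$ gives two semipositive metrics on $A$, whose difference is
\[
\varepsilon(A^{(n+1)})\circ g^n+O(n^\rho).
\]

The functions $\varepsilon(D)_v$ form a finite dimensional space. Hence there are finitely many balls $U_i\subset X(\C_v)$ and a constant $C$ such that
\[
\osc\varepsilon(D)\le C\max_{i,k}|\varepsilon(D)(p_i)-\varepsilon(D)(p_k)|
\]
for every $D$ and every choice of points $p_i\in U_i$. Since $g$ is surjective and Lipschitz, each $g^{-n}(U_i)$ contains a ball of radius $e^{-O(n)}$. Apply Lemma~\ref{ball} to these balls and our two metrics. We obtain points $p_i\in U_i$, depending on $n$, at which the values of $\varepsilon(A^{(n+1)})$ agree up to $O(n^\rho)$.

Ample classes span $V$, so $\osc\varepsilon(g^{-n*}D)=O(n^\rho)$ for every $D\in V_\R$. But $(g^*)^{-1}$ expands $V^-$ exponentially. A linear recurrence sequence whose roots all have modulus greater than $1$ cannot grow polynomially unless it is zero. Thus $\varepsilon(D)_v$ is constant for $D\in V^-$, and $\Lambda\varepsilon(D)=0$ proves the claim.

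We now have $h_{\tau(D)}\circ g=h_{\tau(g^*D)}$ for $D\in V^+\oplus V^-$. As in Section~\ref{admissible}, these heights vanish on $\Prep(g)$. Finally, the $V^0$-component of $g^{m*}H+g^{-m*}H$ grows only polynomially in $m$. By Lemma~\ref{linear}(2), $V^+\oplus V^-$ therefore contains an ample class.
\end{proof}

\section{Equidistribution}\label{equi}

A sequence in a subvariety $Z$ is \emph{generic} if each proper closed subset of $Z$ contains only finitely many of its terms. As $K$ is countable, every Zariski dense subset of $Z(\oK)$ contains a generic sequence.

\begin{definition}
A set $P\subset X(\oK)$ is \emph{small} if there is a constant $C$ with the following property. For every $r$ there are an endomorphism $p$ and a nef model bundle $\oB$ such that $B\ge rp^*H$ and $h_{\oB}\le C$ on $p^{-1}(P)$.
\end{definition}

For any endomorphism $\gamma$, the set $\gamma^{-1}(\Prep(f))$ is small: take $p=\mathrm{id}$ and $\oB=\gamma^*f^{n*}\oH$ with $n$ large. If $g$ is amplified, then $\Prep(g)$ is small: take $p=g^m$ and $\oB=g^{2m*}\oH+\oH$, and use Lemma~\ref{linear}(2) and Proposition~\ref{bounded}.

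The proof of the next proposition follows the asymptotic use of Siu's inequality by Kühne~\cite{Ku} and Ballaÿ-Sombra~\cite{BS}.

\begin{proposition}\label{limit}
Let $P$ be small, let $Z\subset X$ be an integral closed subscheme, and let $\oM$ be an adelic line bundle. Then $h_{\oM}$ converges along every generic sequence in $Z$ consisting of points of $P$, and the limit does not depend on the sequence. If $Z=X$ and $\oM$ is a model bundle, the limit is $\lim_{r\to\infty}\oB^d\cdot p^*\oM/B^d$.
\end{proposition}

\begin{proof}
By continuity and linearity, we may assume that $\oM$ is a nef model bundle with $M\le H$. Let $s=\dim Z$, and take $r=t^2$ with $t>s$ an integer. Lift the given sequence $(x_i)$ to a component $Y$ of $p^{-1}(Z)$ which maps onto $Z$. Compute intersections on $Y$, and put $a_t=\oB^s\cdot p^*\oM/B^s$. We have
\[
(\oB+tp^*\oM)^{s+1}\ge(s+1)ta_tB^s,\qquad(B+tp^*M)^s\le(1+1/t)^sB^s.
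\]
Lemma~\ref{siu}, applied to $\oB+tp^*\oM$ and a constant, gives
\[
\liminf h_{\oM}(x_i)\ge a_t(1+1/t)^{-s}-C/t.
\]
Next, for a constant $c>0$,
\[
(\oB+c)^{s+1}\ge(s+1)cB^s,\qquad(\oB+c)^s\cdot tp^*\oM\le(ta_t+sc/t)B^s.
\]
So Lemma~\ref{siu} applies to $\oB+c$ and $tp^*\oM$ whenever $c(1-s/t)>ta_t$. It gives
\[
\limsup h_{\oM}(x_i)\le a_t(1-s/t)^{-1}+C/t.
\]
The upper bound for one $t$, together with the lower bounds, shows that $a_t$ is bounded. Letting $t\to\infty$ shows that $a_t$ and $h_{\oM}(x_i)$ converge to the same limit.
\end{proof}

Let $\ell(\oM)$ be this limit for $P=\Prep(f)$ and $Z=X$. For every $A\in V$ and every adelic function $\varphi$,
\begin{equation}\label{ell}
\ell(\sigma(A))=0,\qquad\ell(f^*\oM)=\ell(\oM),\qquad\ell(\varphi)=\int_\Omega\int\varphi_v\,d\mu_v\,d\nu.
\end{equation}
The first two identities are clear. For the third, take $\oB=f^{n*}\oH$ and use~\eqref{localglobal}, Lemma~\ref{measure} and dominated convergence.

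\begin{proposition}\label{balanced}
Let $g$ be an endomorphism. Assume one of the following:
\begin{enumerate}
\item[(a)] $g$ is amplified and $\Prep(f)\cap\Prep(g)$ is Zariski dense.
\item[(b)] $\Prep(f)\cap g^{-1}(\Prep(f))$ is Zariski dense.
\end{enumerate}
Then $\ell(g^*\oM)=\ell(\oM)$ for all $\oM$, and $g$ is balanced at almost every $v$.
\end{proposition}

\begin{proof}
In case (a), let $P=\Prep(g)$ and let $(x_i)$ be generic in $P\cap\Prep(f)$. In case (b), let $P=g^{-1}(\Prep(f))$ and let $(x_i)$ be the image under $g$ of a generic sequence in $P\cap\Prep(f)$. In both cases $x_i\in\Prep(f)$ and $g^{-1}(x_i)\subset P$.

The small set $P$ contains a generic sequence of points of $\Prep(f)$. By Proposition~\ref{limit}, $h_{\oM}(y_i)\to\ell(\oM)$ for every choice of $y_i\in g^{-1}(x_i)$. Applying this to $g^*\oM$ proves the first claim.

Suppose $\varphi$ and $\Lambda_g\varphi$ are both adelic functions. Then $h_{\Lambda_g\varphi}(x_i)$ is a mean of values of $h_\varphi$ on $g^{-1}(x_i)$, so
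\begin{equation}\label{integrated}
\int_\Omega\int(\Lambda_g\varphi_v-\varphi_v)\,d\mu_v\,d\nu=0.
\end{equation}
We localize this identity in three cases.

First let $v$ be a place of a geometric structure, or an atom of the arithmetic structure above a rational prime. A vertical ideal at $v$ extends to an ideal cosupported over the closure of $v$. By density of model functions~\cite[Theorem 7.12]{Gu}, any continuous function on $X_v^\an$, extended by zero, is adelic. Thus $g$ is balanced at $v$.

Every other atom of the arithmetic structure lies above an irreducible polynomial involving some $t_i$. It is therefore a place of a geometric structure, and has already been treated.

For the archimedean places, spread $X$ and $g$ out to a family $\cX$ with normal fibers over a smooth open subset of $\cB_\Q$. A conjugation invariant continuous function on $\cX(\C)$ with compact support is adelic, and $\Lambda_g$ preserves this class. By symmetry under conjugation, \eqref{integrated} holds for all compactly supported $\varphi$. Multiply $\varphi$ by functions on the base, and let $\varphi$ run through a countable dense set. It follows that $g$ is balanced at almost every archimedean $v$.
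\end{proof}

\section{Arithmetic dynamics}\label{dynamics}

We return to the situation of Theorems~\ref{A} and~\ref{B}. If $\K=\overline\F_p$, every point is preperiodic and every orbit is finite, so we exclude this case. We also assume $\dim X\ge1$. The hypotheses and conclusions are unchanged by normalizing $X$. We may then descend all the data to a subfield $K\subset\K$ as in Section~\ref{prelim}.

If $g$ is amplified by $L$ and $m>n$, then $g^{m*}L-g^{n*}L$ is ample, and it is trivial on the locus where $g^m=g^n$. That locus is therefore finite. So the preperiodic points of an amplified map all lie in $X(\oK)$.

\subsection{A uniform height inequality}

\begin{theorem}\label{inequality}
Assume (a) or (b) of Proposition~\ref{balanced}, and let $\Gamma$ be the semigroup generated by $f$ and $g$. For each height structure there is a constant $C$ such that the following hold for all $\gamma\in\Gamma$ and $x,y\in X(\oK)$.
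\begin{enumerate}
\item $\hat h_H(\gamma(x))\le\hat h_{\gamma^*H}(x)+C$.
\item $|\hat h_H(\gamma(x))-\hat h_H(\gamma(y))|\le C$ if $f^n(x)=f^n(y)$ for some $n$.
\end{enumerate}
In particular, every point of $\Prep(f)$ has finite $\Gamma$-orbit.
\end{theorem}

\begin{proof}
By Proposition~\ref{balanced}, every $\gamma\in\Gamma$ preserves $\ell$ and is balanced at almost every $v$. By~\eqref{ell},
\[
\int_\Omega\int\delta_\gamma(H)_v\,d\mu_v\,d\nu=\ell(\gamma^*\sigma(H))-\ell(\sigma(\gamma^*H))=0.
\]
So the normalizing constants in the definition of $c_\gamma(H)$ integrate to zero, and
\[
\hat h_H(\gamma(x))-\hat h_{\gamma^*H}(x)=\int_\Omega c_\gamma(H)_v(x)\,d\nu.
\]
Theorem~\ref{localthm} gives both inequalities with $C=2\int b\,d\nu$. For (2) we also use that $\hat h_A=\hat h_{A_n}\circ f^n$ takes the same value at $x$ and $y$.

If $x\in\Prep(f)$, then $\hat h_{\gamma^*H}(x)=0$. By (1), the orbit of $x$ has bounded height for every height structure. It lies in $X(K(x))$, so it is finite by Lemma~\ref{northcott}.
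\end{proof}

Case (b) of this theorem is Theorem~\ref{B}.

\subsection{Rigidity of preperiodic points}
We now prove Theorem~\ref{A}.

\begin{proof}
By Fakhruddin's theorem $\Prep(f)$ is dense. Hence (2) implies (3), and (1) implies (2) by Theorem~\ref{B}. If (3) holds, Theorem~\ref{inequality} shows that each $x\in\Prep(f)$ has finite $\Gamma$-orbit. Then $g(x)\in\Prep(f)$, which is (1).

Clearly (4) implies (2). If $g$ is int-amplified, then (3) implies (4) by exchanging $f$ and $g$.

Finally, assume that (1)--(3) hold and that $\operatorname{char}\K$ does not divide $\deg f$. Let $x\in\Prep(g)$, and put
\[
R:=\bigcup_{n\ge0}f^{-n}(f^n(x)).
\]
Theorem~\ref{inequality}(2) with $\gamma=g^m$, together with Lemma~\ref{northcott}, shows that $R\subset\Prep(g)$.

Let $W$ be the Zariski closure of $R$ in $X_{\oK}$. A finite surjection onto a normal variety is open, so $f^{-n}(f^n(W))=W$ for all $n$. We apply a lemma of Meng-Zhang~\cite[Lemma 3.5]{MZ}. It states that, for $f$ int-amplified of degree not divisible by the characteristic, each irreducible component $Z$ of such a closed set satisfies $f^{-k}(Z)=Z$ for some $k\ge1$. Fix a component $Z$, and enlarge $K$ so that $Z$ is defined over it.

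The restriction of $f^k$ to $Z$ is int-amplified, so $\Prep(f)\cap Z$ is dense in $Z$. The set $R\cap Z$ is dense in $Z$ as well. Both lie in the small set $\Prep(g)$. For each $A\in V$, the height $\hat h_A$ is zero on the first set and equal to $\hat h_A(x)$ on the second. Proposition~\ref{limit} therefore gives $\hat h_A(x)=0$.

Thus $\hat h_H(f^n(x))=0$ for all $n$ and all height structures. By Lemma~\ref{northcott}, $x\in\Prep(f)$, which proves (4).
\end{proof}

\end{document}
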